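# A Short Proof of the Time-Optimal Construction of String Synchronizing Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellert and Kociumaka (STACS 2026) showed that, after preprocessing a packed string in time linear in its size, a τ-synchronizing set with rank and select support can be built in optimal time for any τ. We give a much shorter proof with the same bounds. Its main idea is that one array of O(log τ)-bit records describes the synchronizing sets for a whole range of τ, so that a query needs only one lookup table and prefix sums.

## 1. Introduction

All intervals consist of integers. We write T[b,e) for the fragment T[b]⋯T[e−1], per(X) for the smallest period of X, and lg x for log₂ max(2,x).

**Definition** [KK19]. Let |T| = n and 1 ≤ τ ≤ n/2. A set S ⊆ [0,n−2τ] is *τ-synchronizing* if it satisfies two conditions.

- *Consistency.* For i,j ∈ [0,n−2τ] with T[i,i+2τ) = T[j,j+2τ), we have i ∈ S if and only if j ∈ S.
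- *Density.* For i ∈ [0,n−3τ+1], we have S ∩ [i,i+τ) = ∅ if and only if per(T[i,i+3τ−1)) ≤ τ/3.

We use the word RAM with Θ(lg n)-bit words. The text T ∈ [0,σ)ⁿ, where 2 ≤ σ ≤ n^{O(1)}, is packed into O(n/log_σ n) words. All algorithms are deterministic.

**Theorem 1** [EK26]. *T can be preprocessed in O(n/log_σ n) time so that, given 1 ≤ τ ≤ n/2, a τ-synchronizing set S with |S| < 70n/τ can be constructed in time*

$$O\left(\frac{n\lg\tau}{\tau\lg n}\right).$$

*The set is returned in a representation of O((n/τ) lg τ) bits that supports select in O(1) time and rank in O(lg(lg τ / lg lg n)) time. Moreover, per(T[i,i+2τ)) > τ/3 for every i ∈ S.*

Here select(j) is the j-th smallest element of S, and rank(i) = |S ∩ [0,i)|. Our representation answers both without access to T or to the preprocessed data.

### Previous results

Kempa and Kociumaka [KK19] constructed synchronizing sets of size O(n/τ) in O(n) time, and in O(n/τ) time when τ is at most a small constant times log_σ n. Kociumaka, Radoszewski, Rytter and Waleń [KRRW24] achieved O(n/τ) time for every τ after O(n) preprocessing.

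Theorem 1 is the best known result, and [EK26] shows that its preprocessing and construction times are optimal. To my knowledge, the proof in [EK26] is the only previous one. It uses:

- the periodic-extension structure of [KRRW24], which rests on optimal structures for internal pattern matching and longest common extensions;
- a variable-length encoding of sparse arrays, a theorem on accelerating transducers over it, and an algorithm for merging several encoded streams;
- a new linear-time construction of van Emde Boas trees, using fusion nodes.

### What is new

The contribution is a proof of Theorem 1 that needs none of these components. It rests on three observations.

1. **The data need not depend on the exact τ.** For each scale we cut the text into O(n/τ) cells. Each cell has a fixed-width record that determines its selected positions for every τ of that scale. No streams have to be shifted, merged or re-encoded.
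2. **Runs of exponent at least 5 suffice.** Those with a long period can be read off the runs of an ordinary string of length O(n/log_σ n).
3. **The rank index depends only on the scale.** It can therefore be built during preprocessing, where there is enough time for a plain y-fast trie.

The remaining ideas are known, and we prove what we use of them. Lemma 3 is the restricted recompression of [KRRW24], based on [Jeż16]. Lemma 4 slightly modifies the selection rule of [KRRW24]. Simulating the early rounds on distinct contexts, and extracting the scales from a shrinking bit string, both follow [EK26]. We do not reprove the general results of [EK26] on transducers and van Emde Boas trees.

## 2. Preliminaries

A *run* of period p is a fragment [b,e) with smallest period p and length at least 2p that cannot be extended in either direction with period p. We import three classical results.

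**Periodicity lemma** [FW65]. A string of length at least p+q with periods p and q has period gcd(p,q). It has two standard consequences.

- **(P1)** A fragment X with |X| ≥ 2·per(X) lies in a run of period per(X). In a run of period p, every fragment of length at least 2p has smallest period p.
- **(P2)** Distinct runs of periods p and q share fewer than p+q positions.

**Runs** [KK99, BII+17]. A string of length m over [0,m), stored one symbol per word, has O(m) runs. They can be listed with their periods in O(m) time.

**Dictionaries** [HMP01, Ruž08]. A static dictionary on m one-word keys, with O(m) words and O(1) lookup time, can be built deterministically in O(m lg m) time.

In time bounds we assume that n exceeds a suitable constant. Radix sort orders m items of O(1) words in O(m+√n) time. We sort O(lg n) times, so the √n terms are negligible. The first or last mismatch between two packed strings of O(1) words is found in O(1) time by XOR and table lookup.

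Put ρ_k = (8/7)^k. The *levels* are the O(lg n) integers k ≥ 0 with ρ_k ≤ n. An integer τ *has level k* if ρ_k ≤ τ < ρ_{k+1}. All rounded thresholds involving ρ_k are precomputed.

A run of period p is *strong* if its length is at least 5p. A strong run is

- a *τ-run* if its length is at least τ and p ≤ τ/3;
- a *level-k run* if its length is at least ρ_k and p ≤ 0.4ρ_k.

If τ has level k, then every τ-run is a level-k run.

**Lemma 2.**

(a) *T has fewer than 3n/τ τ-runs.*

(b) *In any string, no level-k run contains another, and an interval of length ℓ meets O(1+ℓ/ρ_k) of them.*

(c) *T has O(n/ρ_k) strong runs of length at least ρ_k.*

*Proof.* (a) By (P2), the starts of τ-runs are more than τ/3 apart. They lie in [0,n−τ].

(b) By (P2), two level-k runs share fewer than 0.8ρ_k positions. So they are not nested, and their starts are more than 0.2ρ_k apart. Of those meeting an interval, all but the first start inside it or less than 0.8ρ_k before it.

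(c) A strong run whose length has level j is a level-j run. Sum (b) over j ≥ k. ∎

## 3. The synchronizing set

### Anchors

We define sets of *anchors* [0,n] = A₀ ⊇ A₁ ⊇ ⋯, all containing 0 and n. The fragments between consecutive anchors are *phrases*, and we compare phrases as strings. Round k turns A_k into A_{k+1} in two steps. In this round, a phrase is *short* if its length is at most ρ_k/14.

1. Simultaneously delete every anchor between two equal short phrases.
2. Form a directed multigraph on the distinct short phrases, with an edge F→G for each anchor between a short F and a following short G. Colour the vertices so that at least a quarter of the edges go from red to blue. Delete the anchors of these edges.

In each step, the fate of an anchor depends only on its two adjacent phrases. Induction on time therefore gives:

(∗) *Two equal phrases of the current set contained anchors at the same offsets at every earlier time.*

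The multigraph has no loops. Indeed, by (∗), two equal adjacent short phrases after step 1 would consist of copies of the same earlier short phrase, so step 1 would have deleted the anchor between them.

Hence the colouring exists and can be found in linear time, even with edge weights. Colour the vertices one at a time, making at least half the weight of the edges to earlier vertices bichromatic. Then swap the two colours if blue→red outweighs red→blue.

Call a set *r-local* if it contains both or neither of x,y ∈ [r,n−r] whenever T[x−r,x+r) = T[y−r,y+r). An r-local set is r′-local for all r′ ≥ r.

**Lemma 3.**

(a) *A_k has at most 56n/ρ_k elements other than 0 and n.*

(b) *A_k and all earlier sets of the process are r-local for every integer r ≥ ρ_k.*

(c) *Every phrase of A_k of length at least 2 has a period at most ρ_k/8.*

*Proof.* (a) This holds for k = 0. In step 2 of round k, at most 14n/ρ_k phrases are not short, and they touch at most 28n/ρ_k anchors. At least a quarter of the other interior anchors are deleted. So the number remaining is at most

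(3/4)·56n/ρ_k + (1/4)·28n/ρ_k = 49n/ρ_k = 56n/ρ_{k+1}.

(b) A₀ is 1-local. Suppose the set is r-local before a step of round j, and put s = ⌊ρ_j/14⌋. The text within radius r+s of x determines all anchors in [x−s,x+s]. It thus determines whether x is an anchor between two short phrases, and what they are. So the new set is (r+s)-local. Finally, 1 + Σ_{j<k} 2ρ_j/14 = ρ_k.

(c) A phrase created in round j < k is a power of a short phrase or a concatenation of two short phrases. It has a period at most 2ρ_j/14 = ρ_{j+1}/8. (The length of a string counts as a period.) ∎

### Selection

Let τ have level k. The *window* of x ∈ [τ,n−τ] is [x−τ,x+τ). Call x *selected* if

- (i) its window lies in no τ-run, and
- (ii) x ∈ A_k, or some τ-run [b,e) has b = x−τ+1 or e = x+τ−1.

Define **S = {x−τ : x is selected}**.

**Lemma 4.** *The conditions on τ-runs in (i) and (ii) depend only on the string in the window. The set S is τ-synchronizing, |S| < 70n/τ, and per(T[i,i+2τ)) > τ/3 for all i ∈ S.*

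*Proof.* Let W be the string in the window. By (P1), condition (i) says that per(W) > τ/3.

If 1 ≤ p ≤ τ/3, then max(τ,5p) ≤ 2τ−1. So a τ-run of period p starts at x−τ+1 exactly when W[1,1+max(τ,5p)) has smallest period p and W[0] ≠ W[p]. Ends are symmetric. This proves the first claim, and consistency follows with Lemma 3(b).

By Lemmas 2(a) and 3(a), |S| < 56n/ρ_k + 6n/τ < 70n/τ.

For density, let X = T[i,i+3τ−1) and consider the τ windows starting in [i,i+τ). If per(X) ≤ τ/3, all of them violate (i). Suppose that per(X) > τ/3. All these windows contain M = [i+τ−1,i+2τ), which has length τ+1.

*Case 1: M lies in a τ-run [b,e).* This run does not contain X, so b > i or e < i+3τ−1. Accordingly, one of our windows starts at b−1 or at e−2τ+1, and it satisfies (ii). It is not contained in [b,e), and by (P2) no other τ-run contains M. So it also satisfies (i).

*Case 2: M lies in no τ-run.* Then all our windows satisfy (i), and it suffices to find an anchor among their centres [i+τ,i+2τ). If there were none, M would lie in one phrase. By Lemma 3(c) it would have a period at most τ/8, and by (P1) it would lie in a τ-run. ∎

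## 4. Computing anchors and runs

Let L be the largest power of two not exceeding max(1, (log_σ n)/16). Our preprocessing budget is O(n/L), and O(L) symbols fit in O(1) words. Let K be the last level with ρ_K ≤ L. Then |A_K| = O(n/L).

Cut [0,n) into *blocks* at the multiples of L. The *type* of the block starting at a is the string T[a−2L,a+6L). The O(1) blocks for which this range leaves the text each get a type of their own.

Radix sort groups the blocks by type in O(n/L) time and gives a representative block and a multiplicity for each type. **We can afford L^{O(1)} time per type:** either L = 1, or there are at most σ^{8L} + O(1) = O(√n) types.

We will use the following fact and its mirror image for suffixes.

(†) *Let F,G be phrases of A_K and f = min(|F|,|G|). If they agree on their first min(f,L) symbols, they agree on their first f symbols.*

Indeed, if f > L, both phrases have periods at most L/8 by Lemma 3(c). The gcd of these periods is a period of their common prefix of length L, and hence of both phrases.

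**Lemma 5.** *In O(n/L) time we can compute A_k within every representative block for all k ≤ K, and A_k as a sorted list for all k ≥ K.*

*Proof.* Until A_K is reached, the current set is L-local. So the type of a block determines the anchors in it and in its two neighbours. It also determines which of the block's anchors lie between two short phrases, and what these phrases are.

We therefore run the first K rounds on the representatives only. We read the anchors of a neighbouring block from its representative, and weight each edge by the multiplicity of its type. Short phrases fit in O(1) words, so radix sort identifies equal ones. These rounds cost L^{O(1)} per type.

Next, list A_K by copying from the representatives. Give its phrases integer names, equal exactly for equal phrases. By (†), it suffices to sort the phrases by their length and their first (at most) L symbols.

Run the remaining rounds directly on the list of names. After a step, each phrase is described by an old name with an exponent, or by two old names. By (∗), phrases are equal exactly when their descriptions are, so radix sort renames them. Round k takes O(|A_k|) = O(n/ρ_k) time, for a total of O(n/L). ∎

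**Lemma 6.** *The strong runs of length at least L can be listed with their periods, sorted by start, in O(n/L) time.*

*Proof.* There are O(n/L) such runs by Lemma 2(c).

*Periods p ≤ L.* Such a run starts at b exactly when T[b,b+max(L,5p)) exists and has smallest period p, and either b = 0 or T[b−1] ≠ T[b−1+p]. This depends only on the type of b's block and the offset of b. So we find all starts and periods by brute force on the representatives and copy them to the other blocks.

We find each end by comparing L symbols at a time. By (P2), these runs become disjoint when their first 2L positions are removed. So this takes O(n/L) time in total.

*Periods p > L.* Let Y be the string of names of the phrases of A_K, and compute its runs in O(n/L) time. A run of Y with period π spells a fragment [u,v) of T with a period p, the total length of π consecutive phrases of that run. We have v−u ≥ 2p. Whenever p > L, we extend [u,v) to a maximal fragment [b,e) with period p.

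This takes O(1) time. By symmetry, we only find e, and we may assume v < n. The phrases F and G starting at v−p and v differ, by maximality of the run of Y. Put f = min(|F|,|G|) and compare their first min(f,L) symbols. A mismatch gives e.

Otherwise, by (†), one phrase is a proper prefix of the other. Then e ≥ v+f, and exactly one of v−p+f and v+f is an anchor. If e ≥ v+f+L, these two positions would have equal contexts of radius L inside [u,e), contradicting L-locality. So e < v+f+L, and one more comparison finds e.

Every strong run [b,e) of period p > L is found in this way. The interval [b+L,e−L] has length greater than 3p, and by L-locality its anchors repeat with period p. It contains an anchor: otherwise T[b+L,e−L) would lie in one phrase and have a period at most L/8 < p, contradicting (P1). If x is its first anchor, then x+p and x+2p are also anchors in it.

The phrases between x and x+2p thus form a square UU in Y. A period of UU smaller than |U| would give T[x,x+2p) a period smaller than p, contradicting (P1). Hence UU lies in a run of Y of period |U|, which is extended to [b,e).

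Finally, discard the extended fragments of length less than 5p. By the periodicity lemma, all remaining ones are strong runs. Radix sort all triples (b,e,p) found in the two cases, and keep the smallest p for each (b,e). ∎

## 5. One array of records per level

Fix a level k, and let g be the least power of two with g ≥ ρ_k. Cut [0,n) into *cells* at the elements of A_k and at the multiples of g. There are O(n/ρ_k) cells, and only the first position of a cell can be an anchor.

The *view* of the cell starting at a is the fragment [a−2g,a+3g) ∩ [0,n). The cell's *record* consists of

- the length of the cell, and a bit telling whether a ∈ A_k;
- the two ends of the view;
- the start, end and period of each level-k run of the view, regarded as a string on its own.

All positions are stored relative to a. By Lemma 2(b), a record consists of O(1) integers of magnitude O(ρ_k). We prefix it with the tag 1^k0 and pad it to exactly w_k = c(k+1) bits, for a suitable integer constant c. Let R_k be the packed array of these records in text order.

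**Lemma 7.** *Given a cell's record and any τ of level k, the offsets of the selected positions in that cell can be listed in O(1) time.*

*Proof.* Since τ ≤ 2g, a position of the cell lies in [τ,n−τ] exactly when its window lies in the view. By the first claim of Lemma 4, the conditions on τ-runs can then be tested in the view instead of T. All τ-runs of the view are in the record.

The only candidates are the first position of the cell, if it is an anchor, and the positions b+τ−1 and e−τ+1 for these τ-runs [b,e). Keep each candidate that lies in the cell and whose window lies in the view but in none of these τ-runs. ∎

**Lemma 8.** *All arrays R_k can be computed in O(n/L) time.*

*Proof.* *Levels k > K.* Start with the list of Lemma 6 and take the levels in increasing order. At level k, discard the runs shorter than ρ_k. By Lemma 2(c), O(n/ρ_k) remain, and from them we extract the level-k runs of T. By Lemma 2(b), these are sorted by both start and end, and each view meets O(1) of them.

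By (P1), the level-k runs of a view are its intersections with level-k runs of T that still have length at least max(ρ_k,5p), where p is the period. So one simultaneous scan of these runs, of A_k, and of the multiples of g produces R_k. The total time is O(Σ_{k≥K} n/ρ_k) = O(n/L).

*Levels k ≤ K.* Here g divides L. So each cell lies within a block, and the type of a block determines its cells and their records. For each type, compute by brute force the concatenation of all its records for the levels 0,…,K, with each level in text order. Concatenate these strings over all blocks to obtain a bit string Z₀.

Let Z_k be the subsequence of records of Z₀ with level at least k. Its length in bits is

|Z_k| = O(Σ_{j≥k} (j+1)n/ρ_j) = O((k+1)n/ρ_k).

In particular |Z₀| = O(n), so word-wise copying builds Z₀ in O(n/L + n/lg n) = O(n/L) time.

For k = 0,…,K, split Z_k into R_k and Z_{k+1} with a lookup table. The table is indexed by the next ⌊(lg n)/2⌋ bits, or by all remaining bits if there are fewer. Using the tags, it parses the longest prefix that consists of whole records. It returns the length of this prefix, its level-k records, and its other records.

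These records have O(lg lg n) bits each, so every lookup but the last consumes Ω(lg n) bits. The tables take √n·lg^{O(1)} n time to build, and the splits take O(Σ_k (1+|Z_k|/lg n)) = O(n/lg n) time. ∎

## 6. Rank and select

The following structure is Willard's y-fast trie [Wil83] with a larger fan-out. Its query bound is known from [PT06].

**Lemma 9.** *Let 1 ≤ N,u ≤ O(n). Given a sorted list of O(N) distinct keys in [0,u), we can build in O(N lg n) time an O(N)-word structure that counts the keys ≤ z, for any z ∈ [0,u), in time O(lg(lg(u/N)/lg lg n)). If u/N = O(lg³ n), construction takes O(N) time and queries take O(1) time.*

*Proof.* Let β = Θ(√(lg n)) be a power of two, and let d ≥ 1 be minimal with Nβ^d ≥ u. Then d = O(1 + lg(u/N)/lg lg n). Call the keys number d, 2d, 3d, … *samples*. It suffices to count the samples ≤ z, since a binary search among d keys then finishes in O(lg d) time.

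Cover [0,u) by at most N root intervals of length β^d. Divide each interval recursively into β equal children, down to length 1. Store the roots in an array, and store every other interval that contains a sample. Each sample contributes at most d intervals, so there are O(N) nodes. Each node keeps

- the numbers of samples before it and inside it;
- the array of its stored children;
- for each of its β child slots, the number of stored children to the left of that slot.

The last item has O(β lg β) bits and fits in O(1) words. It is built by adding one shifted, precomputed constant per stored child. So a bottom-up scan builds the forest in O(N) time.

Consider the deepest stored node containing z. The answer is read in O(1) time from its last stored child to the left of z, or from the node itself if there is no such child.

If u/N = O(lg³ n), then d = O(1) and we find this node by walking down. Otherwise, we put the nodes in a dictionary keyed by depth and left endpoint, in O(N lg n) time. We then find the node by binary search on the depth in O(lg d) time. ∎

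## 7. Proof of Theorem 1

Put N_k = ⌈n(k+1)/(ρ_k lg n)⌉. The quantity being rounded is Ω(1) at every level. Hence Σ_k N_k = O(n/lg n), and N_k = Θ(n lg τ/(τ lg n)) whenever τ has level k.

**Preprocessing.** Compute all arrays R_k by Lemma 8. Divide R_k into *chunks* of

q_k = max(1, ⌊lg n/(4w_k)⌋)

consecutive records, where the last chunk may be shorter. There are O(N_k) chunks, each of O(1) words. A chunk *covers* the union of its cells.

If q_k ≥ 2, a chunk has at most (lg n)/4 bits, so there are O(n^{1/4}) possible chunks. The length covered by a chunk can therefore be read from a table, or directly from its record if q_k = 1. Prefix sums give the text position at which each chunk starts.

Index these starting positions by Lemma 9 with u = n and N = N_k. Note that n/N_k ≤ ρ_k lg n. The levels with ρ_k ≤ lg² n thus cost O(N_k) each. The others together cost

$$\sum_{k:\ \rho_k>\lg^2 n} O(N_k\lg n)=O\left(\frac{n\lg\lg n}{\lg^2 n}\right).$$

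The total preprocessing time is O(n/L) = O(n/log_σ n).

**Construction for a given τ.** Find the level k of τ by scanning the levels downwards, in O(lg(n/τ)) = O(N_k) time. We represent the set S of Lemma 4 in three steps.

1. Copy R_k, the starting positions of its chunks, and their index.

2. Provide O(1)-time counting, rank and select for the selected positions within a chunk, relative to its start. If q_k = 1, Lemma 7 already does this. If q_k ≥ 2, then τ and g are at most 2^{k+1} ≤ 2^{w_k} ≤ n^{1/8}. Each of the O(n^{1/4}) possible chunks then covers at most n^{1/8} lg n positions. Using Lemma 7, tabulate all answers for this τ in n^{3/8} lg^{O(1)} n time and space. This is O(N_k), because N_k = Ω(n^{7/8}/lg n).

3. For each chunk, compute its *prefix count*, the number of selected positions in earlier chunks. List the chunks that contain a selected position. Their prefix counts are distinct integers below |S| = O(N_k lg n). Index them by Lemma 9 in O(N_k) time.

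These steps take O(N_k) time and produce O(N_k) words, which is O((n/τ) lg τ) bits.

**Select.** For select(j), the index of step 3 finds the last listed chunk with prefix count less than j. Subtract that count from j, select within the chunk, add the chunk's starting position, and subtract τ. This takes O(1) time.

**Rank.** The value rank(i) is the number of selected positions smaller than i+τ. If i+τ ≥ n, it is |S|. Otherwise, the index of step 1 finds the chunk covering i+τ, and we add its prefix count to the rank within the chunk. Since n/N_k ≤ τ lg n, this takes O(lg(lg τ/lg lg n)) time.

The remaining assertions of Theorem 1 are in Lemma 4. ∎

Calling select |S| times also gives S as a sorted list in O(n/τ) time.

## References

- [BII+17] H. Bannai, T. I, S. Inenaga, Y. Nakashima, M. Takeda, K. Tsuruta. The "runs" theorem. *SIAM J. Comput.*, 2017. arXiv:1406.0263.
- [EK26] J. Ellert, T. Kociumaka. Time-optimal construction of string synchronizing sets. *STACS 2026*, LIPIcs 364, article 36. arXiv:2602.11324.
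- [FW65] N. J. Fine, H. S. Wilf. Uniqueness theorems for periodic functions. *Proc. Amer. Math. Soc.* 16, 1965.
- [HMP01] T. Hagerup, P. B. Miltersen, R. Pagh. Deterministic dictionaries. *J. Algorithms* 41(1):69–85, 2001.
- [Jeż16] A. Jeż. Recompression: a simple and powerful technique for word equations. *J. ACM* 63(1), 2016.
- [KK99] R. Kolpakov, G. Kucherov. Finding maximal repetitions in a word in linear time. *FOCS 1999*.
- [KK19] D. Kempa, T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. *STOC 2019*. arXiv:1904.04228.
- [KRRW24] T. Kociumaka, J. Radoszewski, W. Rytter, T. Waleń. Internal pattern matching queries in a text and applications. *SIAM J. Comput.*, 2024. arXiv:1311.6235.
- [PT06] M. Pătraşcu, M. Thorup. Time-space trade-offs for predecessor search. *STOC 2006*. arXiv:cs/0603043.
- [Ruž08] M. Ružić. Constructing efficient dictionaries in close to sorting time. *ICALP 2008*.
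- [Wil83] D. E. Willard. Log-logarithmic worst-case range queries are possible in space Θ(N). *Inf. Process. Lett.* 17(2), 1983.
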